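\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\baselineskip=15pt

\title[Toric degenerations of bundle moduli]{Toric degenerations of bundle moduli for $G_2$, $\Spin(7)$ and $\Spin(8)$}
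\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be one of the groups $G_2$, $\Spin(7)$, $\Spin(8)$. We show that the algebra of conformal blocks of $G$ on the three-pointed sphere has a valuation of maximal rank whose value semigroup is finitely generated. Glueing along a trivalent graph, we obtain in every genus a flat degeneration of the moduli space of semistable $G$-bundles, with or without parabolic structure, to an irreducible toric variety, not necessarily normal. The Verlinde numbers of these groups, for all weights and levels at once, then count the points of an affine semigroup. Previous constructions of this kind concern the special linear groups. The proof restricts conformal blocks to the divisor of non-trivial bundles on the sphere, where they become functions of a trilinear form on $\C^2$. It then cuts down to a plane by hyperplane sections which are controlled by Cayley's hyperdeterminant.
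\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For the group $\SL(2,\C)$, the numbers given by the Verlinde formula \cite{V} count the lattice points of a polytope attached to a pants decomposition of the surface. Jeffrey and Weitsman \cite{JW} recognised this polytope as the image of the Goldman Hamiltonians, and Hurtubise and Jeffrey \cite{HuJ} built the corresponding toric variety out of three-pointed spheres, or trinions. For larger groups the Goldman flows are too few. What survives is a degeneration of the moduli space of bundles to a torus quotient of a product of spaces attached to trinions. Biswas and Hurtubise \cite{BH1} construct it for $\SL(n,\C)$, both symplectically and holomorphically. Manon \cite{Ma1} constructs it for every simple, simply connected group $G$, in terms of algebras of conformal blocks. Both papers leave one with the same question: can the space attached to the trinion be degenerated to a toric variety, compatibly with the weights at the three points and with the level?

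For $\SL(3,\C)$ this was done by Manon \cite{Ma2}. The trinion for $\SL(n,\C)$ was taken up in \cite{BH2}, and very recently Fei \cite{Fe} obtained a normal toric degeneration of its algebra for all $n$. His argument starts from a system of explicit determinants, which make the algebra an upper Laurent phenomenon algebra, and produces a theta basis by mirror symmetry. These determinants belong to type $A$.

Here we answer the question for the exceptional group $G_2$ and for the groups $\Spin(7)$ and $\Spin(8)$. Theorem \ref{trinion} says that the algebra of the trinion has a valuation of maximal rank with finitely generated semigroup. Theorem \ref{glue} deduces that, in every genus and for all parabolic weights, the moduli spaces of $G$-bundles degenerate to irreducible toric varieties, and that the Verlinde numbers count the elements of an affine semigroup. As far as we know, these are the first such degenerations for groups which are not special in the sense of Serre. We should say at once what is not proved. We do not settle the question for all $G$. The valuation is explicit, but we do not list generators of its semigroup, and we do not claim that the semigroup is saturated. As in \cite{An} and \cite{HaK}, toric varieties are not required to be normal.

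Finite generation of a value semigroup is a delicate property, which can fail even on a toric surface \cite{AHKSW}. We prove it without constructing a basis, by passing repeatedly from a variety to a divisor on it and lifting sections back by a vanishing theorem. The use of Zariski decompositions along a flag of Mori dream spaces comes from Schmitz and Sepp\"anen \cite{SS}. The use of log Calabi--Yau boundaries to control finite generation comes from the theory of K-stability; see \cite{XZ}. (A statement about general smooth Mori dream spaces is put forward in the preprint \cite{PU}. The models met here need not be smooth, and we make no use of it.)

We begin in Section \ref{se2} with the divisor of non-trivial bundles on $\bP^1$, which also plays a part in \cite{Fe}. For our three groups, conformal blocks restricted to this divisor are functions on a projective space of trilinear forms, subject to a short list of vanishing conditions. Section \ref{se3} contains the general inductive step. In Section \ref{se4} we apply it to a chain of hyperplanes ending in a plane, on which the hyperdeterminant cuts out a quartic with three cusps. The last step, on this plane, is of a different nature: sections no longer lift, and the flag has to end at a ramification point of a conic bundle. Section \ref{se5} glues the trinions together.

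\section{The trinion and its theta divisor}\label{se2}

\subsection{The algebra of the trinion}

Throughout, $G$ is one of the complex groups $G_2$, $\Spin(7)$, $\Spin(8)$. Let $\theta$ be the highest root, and let $P_k$ be the set of dominant weights $\lambda$ with $\langle\lambda,\theta^\vee\rangle\leq k$. Let $\cM$ be the stack of $G$-bundles on $\bP^1$ with reductions to a Borel subgroup at three fixed points. Its line bundles $\cL_m$ are indexed by the lattice $\Lambda$ of all $m=(\lambda_1,\lambda_2,\lambda_3;k)$, consisting of three weights and a level. Their spaces of sections are the spaces of conformal blocks \cite{LS}, and vanish unless $m$ lies in
$$\Lambda^+=\{m\in\Lambda\mid k\geq 0,\ \lambda_1,\lambda_2,\lambda_3\in P_k\}.$$
The algebra of the trinion is
$$R=\bigoplus_{m\in\Lambda^+}R_m,\qquad R_m=H^0(\cM,\cL_m).$$

We use the following case of Teleman's Borel--Weil--Bott theorem \cite{Te}. Suppose that $k\geq0$ and that the $\lambda_i$ are dominant. If all the $\lambda_i$ lie in $P_k$, then $\cL_m$ has no higher cohomology. If $\langle\lambda_i,\theta^\vee\rangle=k+1$ for some $i$, so that $\lambda_i+\rho$ is on the affine wall, then $\cL_m$ has no cohomology at all.

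\subsection{Restriction to the theta divisor}

The $G$-bundles on $\bP^1$ are classified by dominant elements $\eta$ of the coroot lattice. The stratum of $\eta$ in the smooth stack $\Bun_G$ has codimension
$$\sum_{\beta>0}\max(\langle\beta,\eta\rangle-1,\,0).$$
This is $0$ for $\eta=0$, and $1$ for $\eta=\theta^\vee$. In all other cases it is at least $3$. This is clear if $\langle\theta,\eta\rangle\geq4$. If $\langle\theta,\eta\rangle=3$, it follows on writing $\theta$ as a sum of two positive roots. The only remaining $\eta$ are twice a minuscule coweight, for which the codimension is $5$ or $6$.

The closure of the stratum of $\theta^\vee$ generates the Picard group of $\Bun_G$, since the open stratum $BG$ has trivial Picard group. Its preimage $\Theta\subset\cM$ is therefore the divisor of a section $\sigma$ of degree $(0,0,0;1)$.

The coroot $\theta^\vee$ grades the Lie algebra as $\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$. Let $L$ and $N$ be the connected subgroups with Lie algebras $\mathfrak g_0$ and $\mathfrak g_1\oplus\mathfrak g_2$. Then $LN$ is the maximal parabolic subgroup attached to the unique simple root $\alpha$ which is not orthogonal to $\theta$. Put $W=\mathfrak g_1$, and write $u\mapsto\bar u$ for the projection $N\to W$.

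The automorphism group of the bundle of type $\theta^\vee$ is $\Aut=L\ltimes\Aut_u$, where the Lie algebra of $\Aut_u$ is
$$\mathfrak g_1\otimes H^0(\SO(1))\ \oplus\ \mathfrak g_2\otimes H^0(\SO(2)).$$
Trivialise $\SO(1)$ at the three marked points so that the three values of any section add up to zero. Evaluation then identifies $\Aut_u$ with
$$\{(u_1,u_2,u_3)\in N^3\mid \bar u_1+\bar u_2+\bar u_3=0\}.$$
The open stratum of $\Theta$ is $[Z/\Aut]$, where $Z=(G/B^-)^3$, the group $B^-$ is the negative Borel subgroup, and $L$ acts diagonally.

\begin{lemma}\label{restrict}
We have $R/\sigma R=\bigoplus_{m\in\Lambda^+}H^0(Z,\cL_m)^{\Aut}$.
\end{lemma}

\begin{proof}
The Cartier divisor $\Theta$ is Cohen--Macaulay, and the complement of $[Z/\Aut]$ has codimension at least two in it. So $H^0(\Theta,\cL_m)=H^0(Z,\cL_m)^{\Aut}$. If $m\in\Lambda^+$ has level $k\geq1$, then each $\lambda_i$ either lies in $P_{k-1}$ or satisfies $\langle\lambda_i,\theta^\vee\rangle=k$. Teleman's theorem gives $H^1(\cM,\cL_m(-\Theta))=0$, and so restriction to $\Theta$ is surjective. In level zero both sides are $\C$.
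\end{proof}

\subsection{A model by trilinear forms}

Attach to $G$ a partition $\cP$ of $\{1,2,3\}$ as follows:
$$
\begin{array}{c|c|c}
G&\cP&n=\dim W\\ \hline
G_2&\{1,2,3\}&4\\
\Spin(7)&\{1\},\ \{2,3\}&6\\
\Spin(8)&\{1\},\ \{2\},\ \{3\}&8
\end{array}
$$
The derived group of $L$ is a product of copies of $\SL(2,\C)$, one for each block $I\in\cP$. The representation $W$ is the space of trilinear forms $x$ on $\C^2$ which are symmetric in the slots of each block. The centre of $L$ acts on $W$ by scalars, and all non-zero scalars occur.

Fix vectors $p_1,p_2,p_3\in\C^2$ with $p_1+p_2+p_3=0$ and $\det(p_1,p_2)=1$. Put
$$x_{ijk}=x(p_i,p_j,p_k),\qquad \ell_i=\det(p_i,\cdot\,)^{\otimes3}\in W.$$

\begin{definition}
The \emph{special valuations} of $\bP(W)$, the space of lines in $W$, are the following, for $i=1,2,3$ and $I\in\cP$:
\begin{itemize}
\item the multiplicity $\mu_i$ at the point $[\ell_i]$;
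\item the monomial valuation $w_{I,i}$ for which, in a basis $(p_i,p')$ of $\C^2$, the weight of a coordinate of $x$ is the number of slots in $I$ occupied by $p_i$.
\end{itemize}
\end{definition}

We apply these valuations to homogeneous polynomials as well as to rational functions. They are divisorial. Over $\bP(W)$, the log discrepancy of $\mu_i$ is $n-1$, and that of $w_{I,i}$ is the sum of the weights, namely $n|I|/2$.

\begin{proposition}\label{model}
The field $\C(Z)^{\Aut}$ is $\C(\bP(W))$. Up to positive multiples, the non-trivial valuations induced on it by the prime divisors of $Z$ are exactly the special valuations and those of the prime divisors of $\bP(W)$.
\end{proposition}

\begin{proof}
The open $LN$-orbit in $G/B^-$ is $N\times F$, where $F=(\bP^1)^{\cP}$ is the flag variety of $L$. Its complement is an irreducible divisor. The quotient of $(N\times F)^3$ by $\Aut_u$ is $W\times F^3$, through $x=\bar u_1+\bar u_2+\bar u_3$.

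Consider the open set where $x\neq0$ and where the three points in each factor $\bP^1$ are distinct. On it we use $L$ to move these points to $[p_1],[p_2],[p_3]$. What remains of $L$ is its centre. We obtain a smooth surjection from this open set to $\bP(W)$, whose fibres are the $\Aut$-orbits. This gives the first statement, and accounts for the divisors which meet the open set. There are two other kinds of divisors.

The first kind is where the $i$-th point of $G/B^-$ leaves the open orbit. It is swept out as $t\to0$ by the points $u\,l\exp(t^{-1}e_\alpha)B^-$, with $u\in N$ and $l\in L$. Along such a curve the point of $F^3$ is constant, and $x=x_0+t^{-1}l\,e_\alpha$ with $x_0$ general. The root vector $e_\alpha$ is a lowest weight vector of $W$. So $l\,e_\alpha$ spans the line fixed by the stabiliser of the $i$-th point of $F$, which after normalisation is $\C\ell_i$. The image curve in $\bP(W)$ is thus a general line through $[\ell_i]$, and the valuation is $\mu_i$.

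The second kind is where two of the three points collide in the factor $\bP^1$ of a block $I$. Write $\{i,j,k\}=\{1,2,3\}$, and let $g_tp_i=tp_i$, $g_tp_j=p_j$. The triple $([p_i],[p_j],[g_tp_k])$ is transverse at $t=0$ to the divisor where the $j$-th and $k$-th points collide. Normalising it replaces a general $x$ by its composite with $g_t$ in the slots of $I$. The valuation is $w_{I,i}$.
\end{proof}

\section{Valuations and restriction to a divisor}\label{se3}

\subsection{Finite valuations}

A submonoid $\Gamma$ of a lattice is finitely generated if and only if the cone $\Q_{\geq0}\Gamma$ is polyhedral. Indeed, if $\Gamma'\subset\Gamma$ is finitely generated and spans the same cone, then $\C[\Gamma]$ lies in a finite $\C[\Gamma']$-module. In particular, finite generation is preserved by taking linear images and by imposing finitely many rational linear equations or inequalities.

Let $K$ be a function field of dimension $d$ over $\C$. By a \emph{model} we mean a normal projective model of $K$. The valuations $\nu:K^*\to\Z^d$ that we use are built inductively. Given a prime divisor $S$ on some model, a function $h$ with $\ord_Sh=1$, and such a valuation $\nu_S$ on $\C(S)$, we set
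\begin{equation}\label{comp}
\nu(f)=\Big(\ord_Sf,\ \nu_S\big((f\,h^{-\ord_Sf})|_S\big)\Big),
\end{equation}
with the lexicographic order. The residue field of $\nu$ is $\C$. So the number of values that $\nu$ takes on a finite dimensional subspace of $K$ is the dimension of the subspace.

\begin{definition}
The valuation $\nu$ is \emph{finite} on a model $Y$ if, for every finite set $D_1,\dots,D_l$ of prime divisors of $Y$, the semigroup
\begin{equation}\label{semi}
\Big\{(a,\nu(f))\in\Z^l\times\Z^d\ \Big|\ \dv f+\sum a_iD_i\geq0\Big\}
\end{equation}
is finitely generated.
\end{definition}

If $\nu$ is finite on $Y$, and every prime divisor of a second model $Y'$ appears on $Y$, then $\nu$ is finite on $Y'$. To see this, add to the $D_i$ the finitely many divisors of $Y$ which do not appear on $Y'$, and project away their coefficients.

Suppose now that $Y$ is a $\Q$-factorial Mori dream space and that $S\subset Y$. By \cite[Proposition 1.11]{HuK}, $Y$ has finitely many small $\Q$-factorial modifications $Y_i$. Their nef cones are polyhedral, consist of semiample classes, and cover the movable cone. Moreover, every effective $\Q$-divisor is the sum of its stable fixed part and of an effective movable $\Q$-divisor, and only finitely many prime divisors occur in fixed parts.

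Enlarge the set $D_1,\dots,D_l$ so that it contains these divisors and $S$. Let $V$ be its rational span, and let $\cC\subset V\times\Q^d$ be the cone of \eqref{semi}. In describing $\cC$ we allow $f\in K^*\otimes\Q$. From an effective divisor $D+\dv f$, remove first its component along $S$ and then its stable fixed part. This shows that $\cC$ is generated by the vectors $(D_j,0)$ and by the finitely many cones
\begin{equation}\label{Ci}
\cC_i=\left\{(M,\nu(f))\ \left|\ \begin{array}{l}M\in V\text{ is nef on }Y_i,\\ M+\dv f\text{ is effective and does not contain }S\end{array}\right.\right\}.
\end{equation}
So $\nu$ is finite on $Y$ as soon as the $\cC_i$ are polyhedral.

\subsection{Volume forms and the inductive step}

By a \emph{form} on $K$ we mean a formal root $\omega=\xi^{1/r}$ of a non-zero rational $r$-canonical form $\xi$. On a model $Y$ it has a \emph{boundary} $B_Y(\omega)=-\frac1r\dv\xi$, and $K_Y+B_Y(\omega)\sim_\Q0$. The log discrepancy $A_\omega(E)$ of a prime divisor $E$, on any model, is one minus its coefficient in the boundary. We say that $\omega$ is \emph{effective} on $Y$ if $B_Y(\omega)\geq0$. We say that it is \emph{klt} if $A_\omega(E)>0$ for all $E$. We say that it is \emph{plt along $S$} if $A_\omega(S)=0$ and $A_\omega(E)>0$ for all $E\neq S$.

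If $A_\omega(S)=0$, then $\omega$ has a residue, which is a form on $\C(S)$. If moreover $S\subset Y$ and $\omega$ is effective on $Y$, then the residue is effective on the normalisation of $S$. This is the effectivity of the different \cite[Proposition 4.5]{Ko}.

\begin{proposition}\label{step}
Let $Y$ be a $\Q$-factorial model of dimension $d\geq2$, and let $S\subset Y$ be a prime divisor. Let $\omega'$ and $\omega$ be forms which are effective on $Y$, with $\omega'$ klt and $\omega$ plt along $S$. Write $B_Y(\omega)=S+B$. Assume one of the following:
\begin{itemize}
\item[(a)] there are $d$ algebraically independent functions regular outside the support of $B$;
\item[(b)] the restrictions to $S$ of the functions regular outside the support of $B$ generate $\C(S)$.
\end{itemize}
Then $Y$ is a Mori dream space, and the strict transforms $S_i\subset Y_i$ of $S$ are normal. If $\nu_S$ is finite on every $S_i$, then the valuation \eqref{comp} is finite on $Y$.
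\end{proposition}

\begin{proof}
We first check that $-K_Y$ is big. In case (a), the divisor $B$ is big, and so is $-K_Y\sim_\Q S+B$. In case (b), there are $d-1$ functions regular outside $B$ which are algebraically independent on $S$. A suitable power of $\omega/\omega'$ is a function with non-zero order along $S$, so it is algebraically independent of them. All $d$ functions are regular outside $B_Y(\omega)+B_Y(\omega')$, and this divisor is therefore big.

Thus $(Y,B_Y(\omega'))$ is a klt Calabi--Yau pair with big boundary. So $Y$ is of Fano type, and is a Mori dream space by \cite[Corollary 1.3.2]{BCHM}.

Next we show that $B$ is big in case (b) as well. Suppose not. After a birational contraction $Y\dashrightarrow Y''$, the divisor $B$ becomes semiample and defines a fibration $Y''\to U$ with $\dim U=d-1$. The functions regular outside $B$ come from $U$. A general fibre $\Phi$ is a smooth curve in the smooth locus of $Y''$. As $-K_{Y''}$ is big, we have $-K_{Y''}\cdot\Phi=2$. Since $B\cdot\Phi=0$, the divisor $S$ appears on $Y''$ and $S\cdot\Phi=2$. Then $\C(S)$ has degree two over $\C(U)$, which contradicts (b).

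Each pair $(Y_i,S_i+B)$ is plt, so $S_i$ is normal \cite[Proposition 5.51]{KM} and $(Y_i,B)$ is klt. Write $B\sim_\Q A+B'$ on $Y_i$, with $A$ ample and $B'\geq0$. For a nef Cartier divisor $M$ and a small rational $\eta>0$,
$$M-S_i\ \sim_\Q\ K_{Y_i}+\big((1-\eta)B+\eta B'\big)+(M+\eta A),$$
where the middle term is a klt boundary and the last is ample. Kawamata--Viehweg vanishing \cite[Theorem 2.70]{KM} gives $H^1(Y_i,\SO(M-S_i))=0$. So all sections of $M$ on $S_i$ lift to $Y_i$.

For $M\in V$, let $s(M)$ be the coefficient of $S$ in $M$, and put
$$M_S=(M-s(M)\dv h)|_{S_i}.$$
This $\Q$-divisor depends linearly on $M$. By the lifting just proved, $\cC_i$ consists exactly of the vectors $(M,-s(M),\nu_S(\varphi))$ for which $M$ is nef on $Y_i$ and $M_S+\dv\varphi\geq0$ on $S_i$. As $\nu_S$ is finite on $S_i$, this cone is polyhedral.
\end{proof}

\section{The hyperdeterminant}\label{se4}

\subsection{Covariants}

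Inserting a vector $p$ in the slot $a$ of $x$ gives a bilinear form on $\C^2$. Let $\delta_a(p)$ be its determinant. This is a quadratic form in $p$. For $\{i,j,k\}=\{1,2,3\}$ put
$$H_{a,k}=\delta_a(p_i+p_j)-\delta_a(p_i)-\delta_a(p_j).$$
The discriminant of $\delta_a$ does not depend on $a$, and is Cayley's hyperdeterminant
$$\Delta=H_{a,3}^2-4\,\delta_a(p_1)\,\delta_a(p_2).$$
We set $H_k=H_{1,k}$ for $G_2$ and $\Spin(7)$, and $H_k=H_{k,k}$ for $\Spin(8)$.

The quartic $\Delta$ is invariant under $\SL(2,\C)$ in each slot. The quadric $H_{a,k}$ is invariant in the slots other than $a$, and in the slot $a$ it involves each of $p_i$, $p_j$ once. All the $\delta_a(p)$ vanish at the $\ell_i$. Hence
\begin{equation}\label{vals}
\begin{gathered}
w_{I,i}(\Delta)=2|I|,\qquad \mu_i(\Delta)\geq2,\qquad \mu_i(H_{a,k})\geq1,\\
w_{I,i}(H_{a,k})\geq\begin{cases}|I|-1&\text{if }a\in I\text{ and }i=k,\\ |I|&\text{otherwise.}\end{cases}
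\end{gathered}
\end{equation}

Let $\Pi\subset\bP(W)$ be the plane through the three points $[\ell_i]$. For $x=\sum z_i\ell_i$ we have $\delta_a(p_k)=-z_iz_j$. So, in the Cremona coordinates $u_k=z_iz_j$ on $\Pi$,
\begin{equation}\label{plane}
H_k=u_i+u_j-u_k,\qquad \Delta=Q(u):=\sum_ku_k^2-2\sum_{i<j}u_iu_j.
\end{equation}
The smooth conic $Q=0$ is tangent to the three coordinate lines. Thus $\Delta$ cuts out on $\Pi$ the quartic with three ordinary cusps.

The plane $\Pi$ is the common zero set of the $x_{ijk}$ with $i,j,k$ distinct. We number these linear forms as follows.
\begin{itemize}
\item For $G_2$: \ $y_1=x_{123}$.
\item For $\Spin(7)$: \ $y_1=x_{123}$, $y_2=x_{213}$, $y_3=x_{312}$.
\item For $\Spin(8)$: \ $y_1=x_{132}$, $y_2=x_{321}$, $y_3=x_{213}$, $y_4=x_{123}$, $y_5=x_{231}$, $y_6=x_{312}$.
\end{itemize}
They are linearly independent, except for the single relation $y_1+y_2+y_3=y_4+y_5+y_6$ in the last case. Put $c=n-3$ and $\Pi_j=\{y_1=\dots=y_j=0\}$, so that
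$$\bP(W)=\Pi_0\supset\Pi_1\supset\dots\supset\Pi_c=\Pi.$$
We have $\mu_i(y_k)=1$. The value $w_{I,i}(y_k)$ is $1$ if the index $i$ occupies a slot of $I$ in $y_k$, and $0$ otherwise.

\subsection{Singularities}

\begin{lemma}\label{lct}
On every linear subspace $\Pi'\subset\bP(W)$ containing $\Pi$, the log canonical threshold of $\Delta$ is greater than $3/4$.
\end{lemma}

\begin{proof}
On $\Pi$ the threshold is $5/6$. Suppose that on a larger space $\Pi'$ it is $\tau\leq3/4$. By inversion of adjunction, the non-klt locus of $(\Pi',\tau\{\Delta=0\})$ misses the plane $\Pi$, and so has codimension $e\geq3$. By \cite[Corollary 3.6]{dFEM} we have $\tau\geq e/4$, and equality forces the quartic to be a cone over a hypersurface in $\bP^{e-1}$. Hence there is $x\neq0$ in $W$ with $\Delta(z+x)=\Delta(z)$ for all $z$ in the span of the $\ell_i$.

Use the coordinates $s=x_{111}$, $t=x_{222}$ and
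$$(a_1,a_2,a_3)=(x_{211},x_{121},x_{112}),\qquad (b_1,b_2,b_3)=(x_{122},x_{212},x_{221}).$$
Up to terms involving neither $s$ nor $t$,
$$\Delta=s^2t^2-2st\sum a_ib_i+4s\,b_1b_2b_3+4t\,a_1a_2a_3+\cdots.$$
The span of the $\ell_i$ consists of the points with all $a_i=r$ and all $b_i=-r$, where $r,s,t$ are arbitrary. Compare $\Delta(z+x)$ and $\Delta(z)$ as polynomials in $s,t$. The coefficients of $s^2t$ and $st^2$ give $s(x)=t(x)=0$. The coefficient of $t$ then gives $\prod(r+a_i(x))=r^3$, so all $a_i(x)$ vanish. Likewise all $b_i(x)$ vanish. Thus $x=0$, a contradiction.
\end{proof}

Fix $\tau>3/4$ smaller than the threshold of $\Delta$ on $\bP(W)$ and on all intersections of the hyperplanes $y_k=0$. Inversion of adjunction, applied at each point to the hyperplanes through it, shows that the pair
\begin{equation}\label{lc}
\Big(\Pi_j,\ \sum_{k\in J}\{y_k=0\}+\tau\{\Delta=0\}\Big)
\end{equation}
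is log canonical whenever the $y_k$, $k\in J$, are linearly independent on $\Pi_j$.

\subsection{Admissible forms}

\begin{definition}
A form on $\bP(W)$ is \emph{admissible} if it is effective on $\bP(W)$ and has log discrepancy at most one at every special valuation. For $j\geq1$, a form on $\Pi_j$ is admissible if it is the residue of an admissible form on $\Pi_{j-1}$. A model of $\C(\Pi_j)$ is admissible if all admissible forms are effective on it.
\end{definition}

By induction, $\Pi_j$ itself is admissible. This definition lets us follow the divisors created by small modifications without having to identify them.

Let $\Omega$ be the standard top form on $\bP(W)$ with values in $\SO(n)$. Let $D$ be a product of positive rational powers of homogeneous polynomials, of total degree $n$. Then $\Omega/D$ is admissible exactly when
\begin{equation}\label{adm}
\mu_i(D)\geq n-2,\qquad w_{I,i}(D)\geq \tfrac12n|I|-1\qquad\text{for all }i,\ I.
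\end{equation}
For $0\leq j\leq c$, define a product $\mathbf y_j$ of degree $n-3$ by
$$
\mathbf y_j=\begin{cases}
y_1&\text{for }G_2,\\
y_1y_2y_3&\text{for }\Spin(7),\\
y_1y_2y_3\,(y_4y_5y_6)^{2/3}&\text{for }\Spin(8),\ j\leq3,\\
y_1y_2y_3y_4\,(y_5y_6)^{1/2}&\text{for }\Spin(8),\ j\geq4.
\end{cases}
$$
Fix a small rational $\varepsilon>0$, and put
$$D_j=\mathbf y_j\,\Delta^{3/4}\prod_{k\,:\ y_k|_{\Pi_j}\neq0}\big(\Delta^{1/4}/y_k\big)^{\varepsilon},\qquad D'=\mathbf y_c\,(H_1H_2H_3)^{1/2}.$$

These products satisfy \eqref{adm}. For $\mu_i$ the value is at least $n-\frac32-O(\varepsilon)$, so the inequality is strict. For the $w_{I,i}$, the formulae \eqref{vals} give the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|c|c}
&\text{valuation }w&\text{required}&w(D_j)&w(D')\\ \hline
G_2&\text{all}&5&\frac{11}2+O(\varepsilon)&\geq5\\ \hline
\Spin(7)&w_{\{1\},i}&2&\frac52+O(\varepsilon)&\geq2\\
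&w_{\{2,3\},i},\ i\leq j&5&5&\geq5\\
&w_{\{2,3\},i},\ i>j&5&5+\varepsilon&\\ \hline
\Spin(8),\ j\leq3&\text{all}&3&\frac{19}6+O(\varepsilon)&\\ \hline
\Spin(8),\ j\geq4&w_{\{a\},a}&3&\frac72+O(\varepsilon)&\geq3\\
&w_{\{a\},i},\ i\neq a&3&3&\geq3
\end{array}
$$
We call a special valuation \emph{tight} for $D_j$ when equality holds in \eqref{adm}.

The form $\Omega/D_j$ has successive residues on $\Pi_1,\dots,\Pi_j$. (For $\Spin(8)$ and $j=5$, note that $y_6=-y_5$ on $\Pi_4$.) We write $\omega_j$ for the form so obtained on $\Pi_{j-1}$, and $\omega'_j$ for the one on $\Pi_j$. Thus $\omega'_0=\Omega/D_0$ and $\omega_1=\Omega/D_1$.

\begin{lemma}\label{forms}
The form $\omega'_j$ is klt, and $\omega_j$ is plt along $\Pi_j$. For $1\leq j\leq c$, let $Y$ be an admissible model of $\C(\Pi_{j-1})$ on which $S=\Pi_j$ appears as a divisor. Then $\omega_j$ satisfies condition \textup{(a)} or \textup{(b)} of Proposition \ref{step}.
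\end{lemma}

\begin{proof}
All coefficients of the boundary of $\omega'_j$ on $\Pi_j$ are strictly smaller than those of an average of boundaries \eqref{lc}. (Averaging is needed only for $\Spin(8)$, where one omits in turn one of $y_4,y_5,y_6$, or one of $y_5,y_6$.) So $\omega'_j$ is klt. The same holds for $\omega_j$ on $\Pi_{j-1}$, except that the smooth divisor $\Pi_j$ has coefficient one. So $\omega_j$ is plt along $\Pi_j$.

Let $P$ be a homogeneous polynomial of degree $4e$, not zero on $\Pi_{j-1}$, such that
\begin{equation}\label{tight}
w_{I,i}(P)\geq2e|I|\qquad\text{whenever }w_{I,i}\text{ is tight for }D_j.
\end{equation}
Put $g=P/\Delta^e$. For small rational $\eta>0$, the product $D_jg^\eta$ still satisfies \eqref{adm}. So $g^{-\eta}\omega_j$ is admissible, and therefore $S+B+\eta\dv g\geq0$ on $Y$. As $g$ has no pole along $S$, it is regular outside the support of $B$. It remains to find enough polynomials $P$.

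If no valuation is tight, every $P$ will do, and (a) holds. This covers $G_2$, and $\Spin(8)$ with $j\leq3$. For $\Spin(7)$ with $j=1$, take $P=x_{111}^2P'$ with $P'$ an arbitrary quadric; again (a) holds.

For $\Spin(7)$ with $j=2$, let $T\cong\C^*$ be the torus of $\SL(2,\C)$ with eigenvectors $p_1,p_2$, acting in the slots $2$ and $3$. For $\Spin(8)$ with $j=4$, let $T\cong(\C^*)^3$ act in the slot $a$ through the torus with eigenvectors $p_i$, $i\neq a$. In both cases, $T$-invariant polynomials satisfy \eqref{tight}. The weights of $T$ on $W$ are symmetric about zero, so the ring of invariants has transcendence degree $n-\dim T=5$.

In these two cases $\Pi_{j-1}\cong\bP^4$ is cut out by the $y_a$ with $a\leq\dim T$. Each such $y_a$ is, up to sign, a sum of two weight coordinates whose ratio is a non-trivial character of the $a$-th factor of $T$ alone. Indeed, for $\Spin(7)$ we have $y_1=-x_{121}-x_{122}$. For $\Spin(8)$, the form $y_a$ has $p_a$ in the slot $a$ and eigenvectors in the other two slots. So the general $T$-orbit meets $\Pi_{j-1}$, and restriction to $\Pi_{j-1}$ is injective on invariants. As $\Delta$ is invariant, this gives (a).

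Finally, for $\Spin(7)$ with $j=3$ and $\Spin(8)$ with $j=5$, the products $P=H_kH_{k'}$ satisfy \eqref{tight}, by \eqref{vals}. By \eqref{plane}, the ratios of the $H_k$ generate $\C(\Pi)$. So (b) holds.
\end{proof}

\subsection{On the plane}

We work in the plane with coordinates $u_1,u_2,u_3$. Let $q_i$ be the point where $Q$ touches the line $u_i=0$; thus $q_1=(0:1:1)$. Blow up the three vertices of the coordinate triangle. Blow up each $q_i$, with exceptional curve $E_i$. Then blow up the point of $E_i$ which lies on $Q$ and on $u_i=0$, with exceptional curve $C_i$. Call the resulting smooth surface $Y_*$. We keep the same names for curves and for their strict transforms.

Let $o$ be the point where $C_1$ meets $u_1=0$. Let $\nu_c$ be the valuation of $\C(\Pi)$ given by the flag $Y_*\supset C_1\ni o$.

\begin{proposition}\label{surface}
The valuation $\nu_c$ is finite on every admissible model of $\C(\Pi)$.
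\end{proposition}

\begin{proof}
The standard top form in the coordinates $z_i$ is, up to sign, $(u_1u_2u_3)^{-1/2}$ times the one in the coordinates $u_i$. So the residues of $\Omega/D_c$ and $\Omega/D'$ have boundaries
$$\tfrac12\sum\{u_i=0\}+\tfrac34Q\qquad\text{and}\qquad\tfrac12\sum\{u_i=0\}+\tfrac12\sum\{H_i=0\}$$
in the $u$-plane. The line $H_k=0$ passes through the two points $q_i$ with $i\neq k$. On $Y_*$ the two boundaries therefore acquire the additional terms $\sum(\frac14E_i+\frac12C_i)$ and $\frac12\sum E_i$ respectively.

The first boundary has simple normal crossings on $Y_*$. Its double points are the intersections of $C_i$ with $E_i$, with $Q$, and with $u_i=0$. So an exceptional divisor over $Y_*$ with log discrepancy at most one is centred at $C_i\cap Q$ or at $C_i\cap\{u_i=0\}$. Near these points the second boundary is zero or half a smooth curve, so that its log discrepancies there are at least $3/2$. It follows that every prime divisor of an admissible model appears on $Y_*$. It is therefore enough to prove that $\nu_c$ is finite on $Y_*$.

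The first boundary is klt. It is big, because its support contains the total transform of $Q$. So $Y_*$ is a Mori dream surface, and there is a single cone \eqref{Ci}, with $S=C_1$. After a linear change of coordinates, it consists of the pairs $(M,t)$ where $M$ is nef and $t$ is the order at $o$ of the restriction to $C_1$ of an effective $\Q$-divisor equivalent to $M$. It is contained in the polyhedral cone
$$\{(M,t)\mid M\text{ nef},\ 0\leq t\leq M\cdot C_1\},$$
and we show that the two are equal. The value $t=0$ is attained, since $M$ is semiample. By convexity, it remains to attain $t=M\cdot C_1$ when this number is positive.

Consider the boundary of degree three
$$\tfrac23\{u_1=0\}+\tfrac13\big(\{u_2=0\}+\{u_3=0\}+\{u_2=u_3\}\big)+\tfrac23Q.$$
On $Y_*$ it acquires the terms $\frac23E_1+C_1$, and the other seven exceptional curves have coefficient zero. So $K_{Y_*}+C_1+B\sim_\Q0$, where $B$ is effective, has simple normal crossings, and has coefficients less than one.

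If $M$ is big and integral, Kawamata--Viehweg vanishing gives $H^1(M-C_1)=0$. So all sections lift from $C_1\cong\bP^1$, including the one which vanishes only at $o$.

Otherwise $M$ is equivalent to a multiple of the general fibre $\Phi$ of a fibration $\pi:Y_*\to\bP^1$. As $C_1\cdot\Phi>0$, adjunction gives $(C_1+B)\cdot\Phi=2$. If $C_1\cdot\Phi=1$, the fibre through $o$ gives the required value. If $C_1\cdot\Phi=2$, then $\Phi$ is disjoint from $B$. Consider the function
$$f=\frac{u_1^2u_2u_3}{(u_2-u_3)^2\,Q}.$$
Its poles on $Y_*$ are the curves $u_2=u_3$, $Q$ and $E_1$, all of which lie in $B$. So $f$ is constant on $\Phi$, and factors through $\pi$. In the coordinate $s=u_1u_3/(u_2-u_3)^2$ on $C_1$, which vanishes at $o$, we have
$$f|_{C_1}=\frac{s^2}{1-4s}.$$
This map has degree two, as does $\pi|_{C_1}$, and it is ramified at $o$. So the fibre of $\pi$ through $o$ meets $C_1$ there with multiplicity two, as required.
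\end{proof}

\subsection{The degeneration of the trinion}

Extend $\nu_c$ to valuations $\nu_j$ of $\C(\Pi_j)$ by \eqref{comp}, using the hyperplanes $\Pi_{j+1}\subset\Pi_j$.

\begin{proposition}\label{finite}
For $0\leq j\leq c$, the valuation $\nu_j$ is finite on every admissible model of $\C(\Pi_j)$.
\end{proposition}

\begin{proof}
The case $j=c$ is Proposition \ref{surface}. Assume the statement for $j$, and let $Y$ be an admissible model of $\C(\Pi_{j-1})$. The form $\omega'_{j-1}$ is klt and effective on $Y$.

By \cite[Corollary 1.4.3]{BCHM}, any finite set of divisors with log discrepancy at most one over a klt pair can be extracted on a $\Q$-factorial model which has no other exceptional divisors. So we may assume that $Y$ is $\Q$-factorial and that $S=\Pi_j$ appears on it. The new model is still admissible, because $\Pi_{j-1}$ is.

By Lemma \ref{forms}, Proposition \ref{step} applies with $\omega'=\omega'_{j-1}$ and $\omega=\omega_j$. The small modifications $Y_i$ have the same divisors as $Y$, and so are admissible. By the effectivity of the different, the $S_i$ are admissible models of $\C(\Pi_j)$. So $\nu_j$ is finite on them, and $\nu_{j-1}$ is finite on $Y$.
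\end{proof}

Let $\Lambda'\subset\Lambda$ be the subgroup of those $m$ for which $\cL_m$ has a non-zero $\Aut$-invariant rational section on $Z$. Choose such sections $s_m$ with $s_ms_{m'}=s_{m+m'}$. A non-zero homogeneous element of $R$ can be written as $r=\sigma^er'$, where $r'$ is not divisible by $\sigma$. By Lemma \ref{restrict}, the restriction of $r'$ to $Z$ is $fs_{m'}$ for some non-zero $f\in\C(\bP(W))$. We put
$$\mathfrak v(r)=(e,\nu_0(f))\in\Z^n.$$
This is additive on products, and filters each $R_m$ with one-dimensional quotients.

\begin{theorem}\label{trinion}
Let $G$ be $G_2$, $\Spin(7)$ or $\Spin(8)$. Then the semigroup
$$\Gamma=\{(m,\mathfrak v(r))\mid 0\neq r\in R_m\}\subset\Lambda\times\Z^n$$
is finitely generated. The associated graded algebra of $R$ is $\C[\Gamma]$, and the fusion coefficient $\dim R_m$ is the number of points of $\Gamma$ over $m$.
\end{theorem}

\begin{proof}
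We have $\Gamma\cong\Z_{\geq0}\times\overline\Gamma$, where $\overline\Gamma$ is the set of $(m,\nu_0(f))$ with $m\in\Lambda^+\cap\Lambda'$ and $fs_m$ regular on $Z$.

Using the klt form $\omega'_0$ and \cite[Corollary 1.4.3]{BCHM}, take a model $Y\to\bP(W)$ whose exceptional divisors are exactly the special valuations. It is admissible, so $\nu_0$ is finite on $Y$. By Proposition \ref{model}, the order along a prime divisor $P\subset Z$ restricts on $\C(Y)$ either to zero or to $b_P\ord_{E(P)}$, where $b_P>0$ and $E(P)$ is a prime divisor of $Y$. Every prime divisor of $Y$ arises in this way.

Only finitely many $P$ occur in the divisors of the $s_m$. Let $F_1,\dots,F_l$ be the corresponding divisors $E(P)$. Then $fs_m$ is regular if and only if there is $a\in\Z^l$ such that
\begin{itemize}
\item $\dv f+\sum a_iF_i\geq0$ on $Y$;
\item $b_Pa_i\leq\ord_Ps_m$ whenever $E(P)=F_i$;
\item $\ord_Ps_m\geq0$ whenever $\ord_P$ restricts to zero.
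\end{itemize}
The last two conditions, together with $m\in\Lambda^+$, amount to finitely many linear inequalities in $(m,a)$. So $\overline\Gamma$ is obtained from the product of $\Lambda'$ with a finitely generated semigroup \eqref{semi} by imposing linear inequalities and projecting. Hence it is finitely generated.

The associated graded algebra is a $\Gamma$-graded domain with one-dimensional components, and so is isomorphic to $\C[\Gamma]$.
\end{proof}

\section{Glueing the trinions}\label{se5}

Let $\gamma$ be a connected trivalent graph with first Betti number $g$ and with $s$ legs. Let $X_0$ be the stable $s$-pointed curve obtained by glueing trinions according to $\gamma$. Take one copy of $\Gamma$ for each vertex. In the product of these copies, let $\Gamma_\gamma$ be the set of elements whose levels all agree and whose weights at the two ends of each edge are dual. It is graded by the common level $k$ and by the weights $\vec\lambda$ on the legs.

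We recall two results of Manon \cite{Ma1}. First, the bundles of conformal blocks form a flat sheaf of algebras on $\overline{\mathcal M}_{g,s}$. Its fibre at a smooth curve is the Cox ring of the stack of quasi-parabolic $G$-bundles. Second, the fibre at $X_0$ has a filtration, compatible with $(\vec\lambda,k)$, whose associated graded algebra is
$$R_\gamma=\bigoplus\ \bigotimes_vR_{m_v}.$$
Here $v$ runs over the vertices, and the sum is over the families $(m_v)$ with a common level and with dual weights along the edges.

\begin{theorem}\label{glue}
Let $G$ be $G_2$, $\Spin(7)$ or $\Spin(8)$. Then $\Gamma_\gamma$ is finitely generated, and the following hold.
\begin{enumerate}
\item The Verlinde number for genus $g$, level $k$ and weights $\vec\lambda$ is the number of points of $\Gamma_\gamma$ of degree $(\vec\lambda,k)$.
\item Take any smoothing of $X_0$ over $\C[[t]]$. After extracting a root of $t$, there is a flat, finitely generated, graded $\C[[t]]$-algebra whose generic fibre is the algebra of conformal blocks of the generic curve and whose special fibre is $\C[\Gamma_\gamma]$.
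\item For any rational weights for which it is non-empty, the moduli space of semistable parabolic $G$-bundles on the generic curve has a flat projective degeneration to a reduced, irreducible toric variety. For $s=0$ and $g\geq2$, this applies to the moduli space of semistable $G$-bundles.
\end{enumerate}
\end{theorem}

\begin{proof}
The semigroup $\Gamma_\gamma$ is cut out by linear equations in a power of $\Gamma$, and so is finitely generated. Statement (1) follows from Theorem \ref{trinion} and the description of $R_\gamma$.

Order the vertices. The valuations $\mathfrak v$ on the factors then combine lexicographically into a filtration of $R_\gamma$, with associated graded algebra $\C[\Gamma_\gamma]$. Since this algebra is finitely generated, the filtration can be replaced by one indexed by $\Z$; see \cite{An}. We thus have two successive filtrations, leading from the fibre at $X_0$ to $R_\gamma$ and then to $\C[\Gamma_\gamma]$. In particular all three algebras are finitely generated.

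For (2), we apply the following standard construction twice. Let $\mathcal A$ be a graded $\C[[t]]$-algebra whose components are free of finite rank. Suppose that $\mathcal A/t\mathcal A$ has a decreasing $\Z$-filtration, finite on each component, with finitely generated associated graded algebra $\mathcal A'$. Choose homogeneous generators of $\mathcal A'$, of filtration degrees $e_i$, and lift them to generators $\xi_i$ of $\mathcal A$. A finite set of homogeneous generating relations of $\mathcal A'$ lifts to generating relations $P_j(\xi)+tP'_j(t,\xi)$ of $\mathcal A$, in which the given relations are the lowest terms of the $P_j$.

Substitute $t=\tilde t^{\,q}$ and $\xi_i=\tilde t^{\,e_i}\tilde\xi_i$, and divide each relation by the lowest power of $\tilde t$ that occurs in it. For large $q$, the resulting algebra over $\C[[\tilde t]]$ has special fibre $\mathcal A'$, and its generic fibre is that of $\mathcal A$ after base change. The two fibres have the same Hilbert function, so the algebra is flat.

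For (3), take the subalgebra in the degrees which are multiples of $(\vec\lambda,k)$. It is flat and finitely generated. Its Proj has the moduli space as generic fibre, and the Proj of an affine semigroup algebra as special fibre.
\end{proof}

\begin{remark}
Since $\overline{\mathcal M}_{g,s}$ is irreducible, the smoothing can be taken to be the germ of a one-parameter algebraic family passing through any prescribed smooth pointed curve. The moment polytope of the limit in (3) is the slice over $(\vec\lambda,k)$ of the rational polyhedral cone spanned by $\Gamma_\gamma$. It is the counterpart for these groups of the Jeffrey--Weitsman polytope. Its projection to the weights on the edges records the Goldman variables, and the valuation supplies $4$, $6$ or $8$ further coordinates for each trinion.
\end{remark}

The restriction to three groups entered through the Levi subgroup $L$, whose simple factors all have rank one. Three general flags for $L$ then have no moduli, so that the theta divisor is governed by a projective space. For the other spin groups and exceptional groups one finds a projective bundle over the configuration space of three flags for $L$. Proposition \ref{step} remains available there, but we do not know how to choose the boundaries.

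\end{document}
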